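\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Sharp thresholds for learning Gaussian fields indexed by unknown graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian fields whose covariance is a function of the adjacency operator of an unknown graph. We prove a variational formula for the mutual information, valid for every prior on sparse, well conditioned covariances. We deduce that the exact number of realizations needed to learn a lattice or a random regular graph is given by Szeg\H{o}'s integral. On planar and other hyperfinite graphs, an estimator that knows neither the graph nor the spectral density attains the optimal risk, to any fixed accuracy, in polynomial time.
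\end{abstract}

\tableofcontents

\section*{Introduction}

A random field indexed by a graph can be studied from two opposite ends. At one end the graph is given, and the covariance is a function $f(W)$ of its adjacency operator. Espinasse, Gamboa and Loubes \cite{EGL} studied these fields as an analogue of stationary time series, with road traffic in mind. They proved a Szeg\H{o} theorem and showed that, on suitable amenable graphs, a parametric spectral density $f$ can be estimated efficiently from one realization. The model is now standard in graph signal processing \cite{MSLR}. At the other end, that of graphical models, the graph is the unknown, and it must be recovered from $N$ independent realizations. We show that Szeg\H{o}'s integral, which comes from the first problem, gives the exact answer to the second.

For graphs with $n$ vertices and bounded degree, the required $N$ is known to be of order $\log n$. Upper bounds are given in \cite{MB,BL,ATHW,MVL} and lower bounds in \cite{WWR,ATHW}. These results, most of which concern exact recovery, do not determine the constant. Algorithms for covariances $f(W)$ with a general $f$ are proposed in \cite{SMMR}.

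Exact constants are known in two neighboring settings. In the first, the field splits into independent blocks of bounded size. This is the alignment of two Gaussian databases \cite{DCK}, or of several, for which Wang and Hu \cite{WH} express thresholds through a minimum over partitions. In the second, the hidden graph is seen through noise that is independent from one pair of vertices to another \cite{BDTWX,LPRZ,HL}. Neither setting contains a field on a lattice. Such a field has no independent blocks, and its $\binom n2$ empirical covariances are functions of only $nN$ numbers.

Let $\mu$ be the spectral measure of the local limit of the graphs, and set
$$\kappa=\frac12\Big(\log\int f\,d\mu-\int\log f\,d\mu\Big).$$
For every continuous positive $f$ with $\kappa>0$, we prove that there is a sharp threshold at
\begin{align*}
N&=\frac{\log n}{\kappa}&&\text{for a lattice whose labels are unknown,}\\
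N&=\frac D2\,\frac{\log n}{\kappa}&&\text{for an unknown random $D$-regular graph.}
\end{align*}
Below the threshold, no estimator of the covariance does asymptotically better than a multiple of the identity. Above it, the covariance is estimated consistently. For Markov fields, the same threshold separates finding almost no edge from finding almost all of them.

Both results come from a general formula (Theorem \ref{t:var}): for \emph{every} prior on sparse, well conditioned covariances, the mutual information equals, to first order, the Legendre transform of a rate--distortion function. The formula also gives the whole risk curve for an arbitrary graph with unknown labels. On hyperfinite graphs this curve is attained in polynomial time, with no knowledge of the graph or of $f$. We are not aware of an earlier sharp threshold for fields on lattices of dimension at least two, or for a general spectral density on connected graphs.

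Several ideas are borrowed. The easy half of Theorem \ref{t:var} is a Bayesian form of the resolvability bound \cite{BC}. Lemma \ref{l:info} plays for covariances the role that the I-MMSE relation \cite{GSV} plays for means, and its proof adapts the HSI inequality of Ledoux, Nourdin and Peccati \cite{LNP}. Lemma \ref{l:frag} is related to pinning arguments \cite{Mon}. All-or-nothing transitions were studied in \cite{RXZ,NZ}, and deriving a threshold from symmetry and an area identity follows \cite{KKMPSU}. We also use noise sensitivity \cite{BKS}, and Hamidoune's method of atoms \cite{Ham}.

Section \ref{s:def} fixes the notation, and Section \ref{s:szego} defines the quantities that appear in the thresholds. The theorems are in Section \ref{s:main}, where each is reduced to a few lemmas. Section \ref{s:disc} discusses their limits and Section \ref{s:ex} gives examples. The lemmas are proved in the Appendix.

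\section{Definitions and useful properties for graphs and Gaussian measures}\label{s:def}

\subsection{Graphs, adjacency operator, and spectral densities}

A weighted graph $\G=(G,W)$ is a finite or countable set $G$ together with a symmetric matrix $W$. Vertices $u,v$ are neighbors when $W_{uv}\ne0$, and $d(u,v)$ is the graph distance. We fix $D$ and assume that each row of $W$ has at most $D$ nonzero entries, whose absolute values sum to at most $1$. For an unweighted graph, $W$ is the adjacency matrix divided by $D$. Finite graphs have vertex set $[n]=\{1,\dots,n\}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and scalar product, $\circ$ for the entrywise product, and $A[S]$ for the principal submatrix of $A$ indexed by $S$.

Fix $0<a<1<b$ and an equicontinuous family $\mathcal F$ of functions from $[-1,1]$ to $[a,b]$. The field with \emph{spectral density} $f\in\mathcal F$ is the centered Gaussian field with covariance $f(W)$. Uniform approximation by polynomials gives two properties of a continuous function $g$. Both hold uniformly over a bounded equicontinuous family.

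\begin{itemize}
\item[(P1)] For each $\delta>0$ there is $R$ with the following property. Up to an error of $\ell^2$ norm at most $\delta$, the row $u$ of $g(W)$ is supported in the ball of radius $R$ around $u$ and depends only on this ball.
\item[(P2)] For each $\delta>0$ there is $C_\delta$ such that $\|g(A)-g(B)\|\le\delta\sqrt n+C_\delta\|A-B\|$ for all symmetric $n\times n$ matrices with spectrum in the compact interval on which $g$ is defined.
\end{itemize}

\subsection{Kullback information and Bayes risk}

Let $\cS$ be the set of symmetric $n\times n$ matrices with spectrum in $[a,b]$. The letter $C$ denotes constants depending only on $a,b$; other dependencies are indicated. The Kullback information of $\mathcal N(0,A)$ with respect to $\mathcal N(0,B)$ is
$$\K(A,B)=\tfrac12\big(\Tr(B^{-1}A)-n-\log\det(B^{-1}A)\big).$$
By Taylor's formula, for matrices in $\cS$,
\begin{gather}
C^{-1}\|A-B\|^2\le\K(A,B)\le C\|A-B\|^2,\label{e:quad}\\
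|\K(A,B)-\K(A',B')|\le C\sqrt n\,\big(\|A-A'\|+\|B-B'\|\big).\label{e:lip}
\end{gather}
For a partition $\cP$ of the indices, $A^{\cP}$ is obtained from $A$ by deleting the entries between different blocks. This operation preserves $\cS$. If $B$ is block diagonal along $\cP$, then
\begin{equation}\label{e:block}
\K(A,B)=\K(A,A^{\cP})+\K(A^{\cP},B).
\end{equation}

Let $\Gamma$ be a random element of $\cS$. For any random variable $V$, set
$$\hG_V=\E[\Gamma\mid V],\qquad r(V)=\E\,\K(\Gamma,\hG_V)=\tfrac12\E\big[\log\det\hG_V-\log\det\Gamma\big].$$
For every $V$-measurable $A\in\cS$,
\begin{equation}\label{e:bayes}
\E\,\K(\Gamma,A)=r(V)+\E\,\K(\hG_V,A).
\end{equation}
So $r(V)$ is the Bayes risk given $V$. By \eqref{e:quad} and \eqref{e:bayes}, the difference $r(V)-r(V,V')$ lies within constant factors of $\E\|\hG_{V,V'}-\hG_V\|^2$. We write $H$ for entropy and $I$ for mutual information.

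\section{The Szeg\H{o} constant and the cost of a partition}\label{s:szego}

Let $\G$ be an infinite graph whose automorphisms act transitively. Its spectral measure $\mu$ is defined by $g(W)_{uu}=\int g\,d\mu$.

\begin{defi}
The variance and the Szeg\H{o} constant of $f$ are
$$\gamma=\int f\,d\mu,\qquad \kappa=\frac12\Big(\log\gamma-\int\log f\,d\mu\Big).$$
\end{defi}

We have $\kappa>0$ unless $f$ is constant on the support of $\mu$. When $G=\mathbb Z$, the Szeg\H{o}--Kolmogorov formula identifies $\kappa$ with the mutual information between one term of the time series and its past.

A sequence of graphs $(\G_n)$ \emph{converges} to $\G$ if, for each $R$, all but $o(n)$ of the balls of radius $R$ in $\G_n$ are isomorphic, as rooted weighted graphs, to that of $\G$. In this case (P1), applied to $f$ and $\log f$, gives the weak Szeg\H{o} theorem
\begin{equation}\label{e:szego}
\K(f(W_n),\gamma\Id)=n\kappa+o(n).
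\end{equation}

Without homogeneity, $\kappa$ has to be replaced by a function.

\begin{defi}
For $\Gamma_0\in\cS$, a partition $\cP$ of $[n]$ into $|\cP|$ blocks, and $c>0$, set
$$\cE(\cP)=\K(\Gamma_0,\Gamma_0^{\cP})=\frac12\Big(\sum_{S\in\cP}\log\det\Gamma_0[S]-\log\det\Gamma_0\Big),$$
$$\psi(c)=\frac1n\min_{\cP}\big\{n-|\cP|+c\,\cE(\cP)\big\},\qquad\rho(c)=\frac{\cE(\cP_c)}n,$$
where $\cP_c$ is any minimizer.
\end{defi}

The same minimization underlies multivariate mutual information \cite{CN,Chan}. By definition,
\begin{equation}\label{e:super}
\psi(c')\le\psi(c)+(c'-c)\rho(c)\qquad(c,c'>0).
\end{equation}

\section{Information, risk and thresholds}\label{s:main}

\subsection{Framework and assumptions}

The covariance $\Gamma$ is drawn from a prior. Given $\Gamma$, the samples $X_1,X_2,\dots$ are independent with law $\mathcal N(0,\Gamma)$. We write
$$X^N=(X_1,\dots,X_N),\qquad I_N=I(\Gamma;X^N),\qquad\hG_N=\hG_{X^N},\qquad r_N=r(X^N).$$
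The sequence $r_N$ is nonincreasing and lies in $[0,Cn]$.

\begin{hyp}\label{h:sparse}
Almost surely $\Gamma\in\cS$. There is a fixed bounded function $\omega$, tending to $0$ at $0$, such that
$$\E\sum_{u,v}\min(\Gamma_{uv}^2,\tau^2)\le n\,\omega(\tau)\qquad(0<\tau\le1).$$
\end{hyp}

By (P1), this holds for every joint law of $(W,f)$, with $\omega$ depending only on $D$ and $\mathcal F$. For the same reason it holds for all graphical models of bounded degree with covariance in $\cS$.

The explicit constant for unknown labels needs one more condition.

\begin{hyp}\label{h:hom}
The automorphisms of the infinite graph $\G$ act transitively. There is no finite set $A$ with $|A|\ge2$ whose images under automorphisms are all equal to $A$ or disjoint from $A$.
\end{hyp}

This holds for $\mathbb Z^d$ and for every Cayley graph of a torsion-free group, because a translate of $A$ would be a finite subgroup. It also holds for regular trees. Indeed, if $u,v\in A$ are at maximal distance, $A$ would contain the whole sphere through $v$ centered at $u$, which has a larger diameter.

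\begin{defi}
Given $\gamma$ and $\kappa>0$, a sequence of priors has a \emph{sharp threshold} at $c^*$ if, whenever $N/\log n\to c\in(0,\infty)$,
\begin{itemize}
\item $c<c^*$ implies $r_N=n\kappa+o(n)$ and $\E\|\hG_N-\gamma\Id\|^2=o(n)$;
\item $c>c^*$ implies $r_N=o(n)$, that is, $\E\|\hG_N-\Gamma\|^2=o(n)$.
\end{itemize}
\end{defi}

When $\E\,\K(\Gamma,\gamma\Id)=n\kappa+o(n)$, the two statements in the first item are equivalent, by \eqref{e:quad} and \eqref{e:bayes}.

\subsection{A variational formula for every prior}

Define
$$\Phi_N=\inf_U\big\{I(\Gamma;U)+N\,r(U)\big\},$$
the infimum being over all random variables $U$ defined jointly with $\Gamma$. This quantity depends only on the prior: the samples do not appear in it.

\begin{thm}\label{t:var}
There is a sequence $\eps_N\to0$, depending only on $a,b,\omega$, such that for all $n,N\ge1$ and every prior satisfying Assumption \ref{h:sparse},
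$$\Phi_N-nN\eps_N\le I_N\le\Phi_N.$$
Moreover, for $1\le M\le N$,
\begin{equation}\label{e:slope}
\frac{I_{N+M}-I_N}M\le r_N\le\frac{I_N-I_{N-M}}M+Cn\frac{\log(eM)}M.
\end{equation}
\end{thm}

\begin{proof}
We use two lemmas. The first needs only $\Gamma\in\cS$.

\begin{lem}[Information and risk]\label{l:info}
Let $U$ be a random variable with $J:=I(U;X^N\mid\Gamma)<\infty$. Then
$$I(\Gamma;X^N\mid U)\ge\sum_{k=0}^{N-1}r(U,X^k)-C\big(n\log(eN)+J+\sqrt{nNJ}\big).$$
If $J=0$, we also have $I(\Gamma;X^N\mid U)\le\sum_{k=0}^{N-1}r(U,X^k)$.
\end{lem}

Let $[A]_\tau$ be the matrix $A$ with each entry rounded towards zero to a multiple of $\tau$. If $A\in\cS$, each row of $[A]_\tau$ has at most $b^2/\tau^2$ nonzero entries. A \emph{fragment} is a matrix $U$, function of $(\Gamma,X^N)$, each entry of which is either $0$ or the corresponding entry of $[\Gamma]_\tau$. The second lemma gives a fragment that carries almost all that the samples reveal about the covariance.

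\begin{lem}[Fragments]\label{l:frag}
For $0<\tau\le1$, there is a fragment $U$ with $H(U\mid X^N)+H(U\mid\Gamma)\le C_\tau n$ and
$$\E\|\hG_{U,X^N}-\hG_U\|^2+\E\|\hG_U-U\|^2\le C\big(\tau+\omega(\tau)\big)n.$$
\end{lem}

Inequality \eqref{e:slope} is Lemma \ref{l:info} applied to $M$ new samples, with the earlier samples as $U$.

For the upper bound on $I_N$, we may take $U$ independent of $X^N$ given $\Gamma$. Then
$$I_N\le I(\Gamma;U)+I(\Gamma;X^N\mid U)\le I(\Gamma;U)+N\,r(U).$$

For the lower bound, take the fragment $U$ of Lemma \ref{l:frag}. Then
$$I_N\ge I(\Gamma;U)+I(\Gamma;X^N\mid U)-H(U\mid X^N).$$
We have $J\le H(U\mid\Gamma)\le C_\tau n$, and for $k\le N$,
$$r(U,X^k)\ge r(U,X^N)\ge r(U)-C(\tau+\omega(\tau))n.$$
Lemma \ref{l:info} now gives
\begin{equation}\label{e:key}
I(\Gamma;U)+N\,r(U)\le I_N+CnN\big(\tau+\omega(\tau)\big)+C_\tau n\sqrt N.
\end{equation}
We take $\eps_N=\inf_\tau\{C(\tau+\omega(\tau))+C_\tau N^{-1/2}\}$. The lemmas are proved in Subsection \ref{ss:var}.
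\end{proof}

\subsection{Graphs with unknown labels}

Let $\Gamma_0\in\cS$ be a deterministic matrix satisfying Assumption \ref{h:sparse}, for instance $f(W)$ for an arbitrary graph. Let $\Gamma=\pi\cdot\Gamma_0$ be obtained by relabeling the vertices with a uniform permutation $\pi$. The posterior mean commutes with relabelings, so its risk is constant. Hence $r_N$ is also the minimax risk over all labelings.

\begin{thm}\label{t:part}
Let $N/\log n\to c$ and $0<\eta<c$. Uniformly in $\Gamma_0$,
$$\frac{I_N}{n\log n}=\psi(c)+o(1),\qquad\rho(c+\eta)-o(1)\le\frac{r_N}n\le\rho(c-\eta)+o(1).$$
\end{thm}

\begin{proof}
The second statement follows from the first, from \eqref{e:slope} with $M=\lfloor\eta\log n\rfloor$, and from \eqref{e:super}.

\emph{Upper bound on $I_N$.} Let $\cP=\cP_c$ and $U=\pi\cdot[\Gamma_0^{\cP}]_\tau$. Fix an integer $\ell$. The number $m$ of blocks of size at most $\ell$ is at least $|\cP|-n/\ell$. The rounded matrices of these blocks take at most $q=q(\ell,\tau)$ values. Permuting blocks with equal matrices preserves $[\Gamma_0^{\cP}]_\tau$, so this matrix has at least $m!/q^m$ automorphisms. Therefore
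$$I(\Gamma;U)\le H(U)\le(n-m)\log n+n\log q.$$
The Euclidean projection of $U$ on the convex set $\cS$ is within $\sqrt{n\omega(\tau)}$ of $\pi\cdot\Gamma_0^{\cP}$. By \eqref{e:lip} and \eqref{e:bayes}, $r(U)\le\cE(\cP)+Cn\sqrt{\omega(\tau)}$. Use $I_N\le\Phi_N$, let $n\to\infty$, then $\ell\to\infty$ and $\tau\to0$.

\emph{Lower bound on $I_N$.} Let $U$ be the fragment in \eqref{e:key}. Join $u$ and $v$ when $U_{uv}$ or $U_{vu}$ is nonzero, and let $\cQ$ be the partition into connected components. Given $U$, we can describe $\pi^{-1}$ along a spanning tree of each component. There are $n$ choices for the root. There are at most $b^2/\tau^2$ choices for every other vertex, since it is sent to a neighbor, in the support of $[\Gamma_0]_\tau$, of the image of its parent. As $U$ is independent of $\pi$ given $\Gamma$,
$$I(\Gamma;U)=\log n!-H(\pi\mid U)\ge\E(n-|\cQ|)\log n-C_\tau n.$$
Since $U$ is block diagonal along $\cQ$, we have $\|\hG_U-\hG_U^{\cQ}\|\le\|\hG_U-U\|$. By Lemma \ref{l:frag}, \eqref{e:lip} and \eqref{e:block},
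$$r(U)\ge\E\,\K(\Gamma,\hG_U^{\cQ})-Cn\sqrt{\tau+\omega(\tau)}\ge\E\,\cE(\pi^{-1}\cQ)-Cn\sqrt{\tau+\omega(\tau)}.$$
Insert both bounds in \eqref{e:key}, let $n\to\infty$, then $\tau\to0$.
\end{proof}

\begin{thm}\label{t:hom}
Let $\G_n$ converge to a graph satisfying Assumption \ref{h:hom}, and let $f\in\mathcal F$ have $\kappa>0$. If $\Gamma$ is a uniform relabeling of $f(W_n)$, there is a sharp threshold at $c^*=1/\kappa$.
\end{thm}

\begin{proof}
The following lemma is proved in Subsection \ref{ss:szego}.

\begin{lem}[Szeg\H{o}'s lemma for partitions]\label{l:szego}
Uniformly over all partitions, $\cE(\cP)\ge\kappa|\cP|-o(n)$. For the partition into singletons, $\cE(\cP)=n\kappa+o(n)$.
\end{lem}

The partition with one block has $\cE=0$. Hence $\psi(c)\to\min(1,c\kappa)$. By \eqref{e:super}, $\rho(c)\to\kappa$ for $c<1/\kappa$ and $\rho(c)\to0$ for $c>1/\kappa$. Theorem \ref{t:part} and \eqref{e:szego} conclude the proof.
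\end{proof}

\subsection{Random regular graphs}

We now assume that nothing is known about the graph except its degree $D\ge3$. The constants $\gamma$ and $\kappa$ refer to the $D$-regular tree, and $nD$ is even.

\begin{thm}\label{t:reg}
Let $f\in\mathcal F$ have $\kappa>0$, and let $\Gamma=f(W)$, where the graph is uniform among the simple $D$-regular graphs on $[n]$. There is a sharp threshold at $c^*=D/(2\kappa)$.
\end{thm}

\begin{proof}
We first use the pairing model. Each vertex carries $D$ half-edges, and $\G$ is the multigraph given by a uniform pairing of them; a loop counts twice in $W$. There are $\exp(\frac D2n\log n+O(n))$ pairings. We use the following facts \cite{Wor}. The multigraph converges in probability to the tree, and it is connected with probability tending to one. It is simple with probability bounded away from zero, and it is uniform given that it is simple. In particular \eqref{e:szego} holds in probability and in mean.

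Color the edges independently and uniformly with $T$ colors. Let $\G'$ be obtained by pairing again, uniformly, the half-edges of color $1$. Then $\G'$ has the same law as $\G$. We call a matrix-valued function of the multigraph \emph{equivariant} if it commutes with relabelings of the vertices. The next three lemmas are proved in Subsection \ref{ss:reg}.

\begin{lem}[Uniqueness]\label{l:uniq}
Let $1\le M\le N$ and $r_{N-M}-r_{N+M}\le\eps n$. Let $U$ be independent of the samples given $\Gamma$, with $I(\Gamma;U)+N\,r(U)\le I_N+\eps nM$. Then
$$\E\|\hG_U-\hG_{N-M}\|^2\le Cn\big(\eps+\log(eM)/M\big).$$
\end{lem}

\begin{lem}[Locality]\label{l:loc}
Fix $k$ and $T$. Let $\phi(\G)$ be an equivariant matrix whose entries are bounded by $2b$, vanish unless $d(u,v)=k$, and sum to zero. Uniformly in $\phi$,
$$\E\|\phi(\G)\|^2\le\tfrac D2\,\E\|\phi(\G)-\phi(\G')\|^2+o(n).$$
\end{lem}

\begin{lem}[Counting]\label{l:count}
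Fix $k,m\ge1$ and $\theta>0$. Let $L\subset[n]^2$ have at most $m$ elements in each row. Consider the connected pairings in which at most $\theta n$ non-backtracking walks of length $k$ have their pair of endpoints outside $L$. Their number is at most $\exp(\theta n\log n+O(n))$.
\end{lem}

The quantity $\E\|\hG_N-\gamma\Id\|^2$ is nondecreasing in $N$. So if the statement below the threshold fails, there are $\beta>0$ and $c_0<c_1<c^*$ such that, along a subsequence,
\begin{equation}\label{e:some}
\E\|\hG_N-\gamma\Id\|^2\ge\beta n\qquad\text{for all }N\ge c_0\log n.
\end{equation}
We show that the whole graph could then be almost recovered, which the samples do not allow. Let $\eps>0$ be small. The constants $k_0,\beta_1,\beta_2,C_1,C_2,C_3$ below depend on $\beta,f,D,a,b$, but not on $\eps$. Throughout, $n$ is large.

\smallskip
\emph{Step 1. What is learned is a stable function of the graph.} By the pigeonhole principle, there is $\eta=\eta(\eps)>0$ such that, for $M=\lfloor\eta\log n\rfloor$ and some $N$,
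$$c_0\log n\le N-M,\qquad N+M\le c_1\log n,\qquad r_{N-M}-r_{N+M}\le\eps n.$$
Write $\hG=\hG_{N-M}$ and $F(\G)=\E[\hG\mid\G]$. The function $F$ is equivariant. By Theorem \ref{t:var}, there is a Markov kernel producing from $\Gamma$ a variable $U$ with
$$I(\Gamma;U)+N\,r(U)\le I_N+\eps nM/2.$$
Let $\Gamma'=f(W')$ be the covariance attached to $\G'$, and let $U'$ be produced from $\Gamma'$ by the same kernel. Both $U$ and $U'$ are drawn independently of the samples, given the graphs.

We have $\E\|W-W'\|^2\le4Dn/T$. By (P2), $\E\|\Gamma-\Gamma'\|^2\le\delta_Tn$, where $\delta_T\to0$ as $T\to\infty$. By data processing, $I(\Gamma;U')\le I(\Gamma';U')=I(\Gamma;U)$. By \eqref{e:lip} and \eqref{e:bayes},
$$r(U')\le\E\,\K\big(\Gamma,\E[\Gamma'\mid U']\big)\le r(U)+Cn\sqrt{\delta_T}.$$
Fix $T\ge1/\eps$ so large that $\delta_T\le\eps$ and $CN\sqrt{\delta_T}\le\eps M/2$. Lemma \ref{l:uniq} then applies to both $U$ and $U'$. Since $\E[\hG\mid\G,U]=\E[\hG\mid\G,U']=F(\G)$, Pythagoras' theorem shows that each of
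$$\E\|\hG-F(\G)\|^2,\qquad\E\|\hG_U-F(\G)\|^2,\qquad\E\|\hG_{U'}-F(\G)\|^2$$
is at most $C\eps n$. The second bound can be rewritten as $\E\|\E[\Gamma'\mid U']-F(\G')\|^2\le C\eps n$. Also $\E\|\hG_{U'}-\E[\Gamma'\mid U']\|^2\le\delta_Tn$. Therefore
\begin{equation}\label{e:stable}
\E\|F(\G)-F(\G')\|^2\le C\eps n.
\end{equation}

\emph{Step 2. Almost all pairs at some distance are learned.} Let $A_k=A_k(\G)$ be the indicator matrix of the pairs at distance $k$. By \eqref{e:some},
$$\E\langle\hG-\gamma\Id,\Gamma-\gamma\Id\rangle\ge\beta n.$$
By (P1), the diagonal contributes $o(n)$ to the left side, and the pairs at distance more than some $k_0$ contribute at most $\beta n/4$. By the Cauchy--Schwarz inequality, there is $1\le k\le k_0$ with
\begin{equation}\label{e:k}
\E\|\hG\circ A_k\|^2\ge\beta_1n.
\end{equation}
We pass to a subsequence on which $k$ is constant. Let $\alpha(\G)$ be the average of $F(\G)$ over the pairs at distance $k$, or $0$ if there is none. Set $\phi=F\circ A_k-\alpha A_k$.

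The row $u$ of $A_k$ is the same in $\G$ and $\G'$ unless a half-edge of color $1$ lies within distance $k$ of $u$. So $\E\|A_k(\G)-A_k(\G')\|^2\le C_1\eps n$. Moreover $\|A_k\|^2/n$ is bounded and tends to $D(D-1)^{k-1}$ in probability, and $|\alpha|\le b$. Together with \eqref{e:stable}, and after enlarging $C_1$, this gives
$$\E\big(\alpha(\G)-\alpha(\G')\big)^2\le C_1\eps,\qquad\E\|\phi(\G)-\phi(\G')\|^2\le C_1\eps n.$$
Lemma \ref{l:loc} and the bound on $\hG-F(\G)$ then yield
\begin{equation}\label{e:radial}
\E\|\hG\circ A_k-\alpha A_k\|^2\le C_2\eps n.
\end{equation}
For small $\eps$, \eqref{e:k} and \eqref{e:radial} bound $\E\alpha^2$ from below. Since $|\alpha|\le b$, there is $\beta_2>0$ with $\mathbb P(|\alpha|\ge2\beta_2)\ge3\beta_2$.

Let $L=\{(u,v):|\hG_{uv}|\ge\beta_2\}$. This set is a function of the samples, and it has at most $b^2/\beta_2^2$ elements in each row. By \eqref{e:radial} and Markov's inequality, with probability at least $2\beta_2$, at most $C_2\eps n/\beta_2^3$ pairs at distance $k$ lie outside $L$. All but $o(n)$ of the balls of radius $k$ are trees, with high probability. So, with probability at least $\beta_2$, the pairing is among those counted in Lemma \ref{l:count} with $\theta=C_3\eps$.

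\smallskip
\emph{Step 3. Contradiction.} We have found a set $\mathcal L$ of pairings, function of $X^{N-M}$, with
$$|\mathcal L|\le\exp(C_3\eps n\log n+O(n)),\qquad\mathbb P(\G\in\mathcal L)\ge\beta_2.$$
Let $\Lambda$ be the log-likelihood ratio of $X^{N-M}$ under $\Gamma$ against $\gamma\Id$. Given $\G$, it has mean $(N-M)\K(\Gamma,\gamma\Id)$ and variance at most $CnN$. By \eqref{e:szego}, $\Lambda\le(c_1\kappa+\eps)n\log n$ with probability tending to one. On this event we change measure to the covariance $\gamma\Id$, under which $\mathcal L$ is independent of $\G$. This gives
$$\mathbb P(\G\in\mathcal L)\le o(1)+\exp\Big(\big(c_1\kappa+\eps+C_3\eps-\tfrac D2\big)n\log n+O(n)\Big).$$
Since $c_1\kappa<D/2$, the right side tends to zero for small $\eps$. This contradiction proves the statement below the threshold.

\smallskip
\emph{Step 4. Above the threshold.} Let $c_0<c^*<c$, $N_0=\lfloor c_0\log n\rfloor$ and $N/\log n\to c$. By Lemma \ref{l:info}, and since $I_N$ is at most the entropy of the pairing,
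$$N_0r_{N_0}+(N-N_0)r_N\le I_N+Cn\log(eN)\le(c^*\kappa+o(1))\,n\log n.$$
As $r_{N_0}=n\kappa+o(n)$, we get $\limsup r_N/n\le\kappa(c^*-c_0)/(c-c_0)$. Let $c_0$ increase to $c^*$.

\smallskip
\emph{Step 5. Simple graphs.} Let $Z$ be the indicator that $\G$ is simple. Above the threshold, $\hG_N$ still has risk $o(n)$ given $Z=1$. Below it, take $M=\lfloor\eta\log n\rfloor$ with $c+\eta<c^*$. Inequality \eqref{e:side} of the Appendix, with $U=Z$, gives $r(Z,X^N)\ge r_{N+M}-o(n)=n\kappa-o(n)$. By \eqref{e:bayes}, $\E\|\hG_{Z,X^N}-\gamma\Id\|^2=o(n)$. It remains to condition on $Z=1$.
\end{proof}

\begin{cor}\label{c:edges}
In Theorem \ref{t:hom} or \ref{t:reg}, suppose that the graphs are unweighted, that $f$ is strictly monotone, and that $f(W)_{uv}\ne0$ on every edge of the limit graph. If $c>c^*$, some estimator of the edge set makes $o(n)$ errors in expectation. If $c<c^*$, every estimator that returns $O(n)$ pairs finds $o(n)$ true edges in expectation.
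\end{cor}

\begin{proof}
Let $g$ be a continuous extension of $f^{-1}$ to $[a,b]$. If $c>c^*$, (P2) gives $\E\|g(\hG_N)-W\|^2=o(n)$, and we round the entries of $Dg(\hG_N)$.

Let $c<c^*$, and let $L$ be a set of $O(n)$ off-diagonal pairs computed from $X^N$. Let $B$ be the matrix $X_{N+1}X_{N+1}^T$ restricted to $L$. Then $\E\|B\|^2=O(n)$, so
$$\E\sum_{(u,v)\in L}\Gamma_{uv}^2=\E\langle B,\Gamma-\gamma\Id\rangle=\E\langle B,\hG_{N+1}-\gamma\Id\rangle=o(n).$$
By (P1), $|\Gamma_{uv}|$ is bounded below on all but $o(n)$ edges.
\end{proof}

The corollary covers $f(\lambda)=(1-\theta\lambda)^{-j}$ for $0<\theta<1$ and $j\ge1$. The case $j=1$ is the Gaussian Markov field, and $j=2$ is the density simulated in \cite{EGL}.

\subsection{An optimal estimator on hyperfinite graphs}

A family $\mathcal G$ of weighted graphs is \emph{hyperfinite} if, for each $\delta>0$, there is $\ell$ such that every member with $n$ vertices falls into components of size at most $\ell$ after deleting at most $\delta n$ edges. Examples are the finite subgraphs of $\mathbb Z^d$, and all planar graphs of degree at most $D$ \cite{LT}.

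Fix $0<\eta<c$ and an integer $\ell$. Set $c_1=c-\eta/2$, $c_2=c-\eta/3$ and $c_3=c-\eta/4$. Let $\tG=N^{-1}\sum_{k\le N}X_kX_k^T$, and let $\check\Gamma$ be $\tG$ with its entries truncated to $[-b,b]$. The estimator $\Gamma^\star$ is built in two stages.

\begin{enumerate}
\item \emph{Accept} a set $S$ with $|S|\le\ell$ if $c_2\,\K(\tG[S],\tG[S]^{\cQ})\ge|\cQ|-1$ for every partition $\cQ$ of $S$. Let $L$ be the set of pairs contained in an accepted set. It includes the diagonal.
\item Minimize $\langle\Theta,\check\Gamma\rangle-\log\det\Theta$, to within $1$, over the symmetric matrices $\Theta$ supported on $L$ with spectrum in $[1/b,1/a]$. Set $\Gamma^\star=\Theta^{-1}$.
\end{enumerate}

The second stage is a convex program, a constrained form of covariance selection \cite{Dem}. For fixed $\ell$, the total cost is polynomial in $n$.

\begin{thm}\label{t:alg}
Let $\mathcal G$ be hyperfinite and $N/\log n\to c$. There is $\ell$ such that, for $n$ large enough, every graph of $\mathcal G$ on $n$ vertices and every $f\in\mathcal F$ satisfy
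$$\E\,\K(f(W),\Gamma^\star)\le n\big(\rho(c-\eta)+\eta\big),$$
where $\rho$ is computed for $\Gamma_0=f(W)$.
\end{thm}

By Theorem \ref{t:part}, an estimator that knows $f$, and knows the graph up to its labels, has worst-case risk at least $n(\rho(c+\eta)-o(1))$. So ignorance of the graph and of $f$ costs nothing to first order.

\begin{proof}
Write $\Gamma=f(W)$. We use two lemmas, proved in Subsection \ref{ss:alg}. Both are uniform in the graph and in $f$.

\begin{lem}\label{l:true}
If $\ell$ is large enough, there is a partition $\cP$ with $\cE(\cP)\le n(\rho(c-\eta)+\eta/2)$, each block of which is accepted with probability $1-o(1)$.
\end{lem}

\begin{lem}\label{l:false}
For fixed $\ell$, we have $\E\sum_{(u,v)\in L}(\check\Gamma_{uv}-\Gamma_{uv})^2=o(n)$.
\end{lem}

Let $\cP'$ be obtained from $\cP$ by splitting the rejected blocks into singletons. Splitting $S$ increases $\cE$ by at most $C|S|$, so $\E\,\cE(\cP')\le\cE(\cP)+o(n)$. The matrix $\Theta_0=(\Gamma^{\cP'})^{-1}$ is feasible in the second stage. Comparing it with the computed $\Theta$ gives
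$$2\K(\Gamma,\Gamma^\star)\le2\cE(\cP')+1+\langle\Theta-\Theta_0,\Gamma-\check\Gamma\rangle.$$
The matrix $\Theta-\Theta_0$ is supported on $L$ and has norm at most $C\sqrt n$. By Lemma \ref{l:false}, the last term has expectation $o(n)$.
\end{proof}

\section{Discussion}\label{s:disc}

The two thresholds have the same meaning. As long as nothing has been learned, each realization brings $n\kappa$ units of information. The graph is found when the total reaches its entropy, which is $n\log n$ for a labeled lattice and $\frac D2n\log n$ for a regular graph. That this much information is necessary follows from a standard counting argument. The work lies in proving that it is sufficient.

Amenability, which is essential to the Whittle approximation of \cite{EGL}, plays no role in Theorems \ref{t:var} to \ref{t:reg}. It enters only in the algorithm, in the form of hyperfiniteness.

The results have three limits. First, recovery is up to $o(n)$ edges, and we do not determine the threshold for exact recovery. Second, the spectral density is continuous and positive, which excludes long memory. Third, on graphs that are not hyperfinite our estimator is the posterior mean, which uses $f$ and which we cannot compute efficiently. We do not know whether the threshold of Theorem \ref{t:reg} can be reached in polynomial time for every $f$. Even in Theorem \ref{t:alg}, the degree of the polynomial grows as $\eta$ decreases.

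\section{Examples}\label{s:ex}

\paragraph{Time series.} For a stationary series observed in an unknown order, the threshold is $\log n$ divided by the information between the present and the past. For an $AR_1$ series with correlation $\varrho$, it is $2\log n/|\log(1-\varrho^2)|$.

\paragraph{Markov fields on $\mathbb Z^d$.} Let $f(\lambda)=(1-\theta\lambda)^{-1}$. Since $\int\lambda^2d\mu=1/(2d)$, we have $\kappa=\theta^2/(8d)+O(\theta^4)$. Neighbors have correlation $\varrho=\theta/(2d)+O(\theta^3)$. For small $\theta$, the threshold is thus about $\frac2{d\varrho^2}\log n$. Two independent coordinates have empirical correlation above $\varrho$ with probability $(1-\varrho^2)^{N/2+o(N)}$. So screening the pairs one by one, with $O(n)$ false pairs allowed, needs about $d$ times more realizations.

\paragraph{A field with independent neighbors.} On the $D$-regular tree, take $f(\lambda)=1+\varrho(D^2\lambda^2-D)$ with $\varrho$ small. Only the pairs at distance two are correlated, and $\kappa=D(D-1)\varrho^2/4+O(\varrho^3)$. The threshold of Theorem \ref{t:reg} is about $\frac2{(D-1)\varrho^2}\log n$.

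\paragraph{An inhomogeneous chain.} Let $\Gamma_0$ be the covariance of a Markov chain, and let $\kappa_i$ be the mutual information between its terms $i-1$ and $i$, with $\kappa_1=0$. The chain rule gives $\cE(\cP)\ge\sum_{S\in\cP}\kappa_{\min S}$, with equality when the blocks are intervals. Hence $\psi(c)=n^{-1}\sum_i\min(1,c\kappa_i)$. The risk decreases in steps, at the values $c=1/\kappa_i$.

\section{Appendix}

\subsection{Szeg\H{o}'s lemma for partitions}\label{ss:szego}

\begin{proof}[Proof of Lemma \ref{l:szego}]
For a finite set $S$ of vertices of any graph, define
$$e(S)=\frac12\Big(\log\det f(W)[S]-\sum_{v\in S}(\log f)(W)_{vv}\Big).$$
Jensen's inequality, in an eigenbasis of $f(W)[S]$, gives $e(S)\ge0$. The Hadamard--Fischer inequality gives $e(S\cup S')+e(S\cap S')\le e(S)+e(S')$. In $\G_n$ we have $\cE(\cP)=\sum_{S\in\cP}e(S)$, and in $\G$ we have $e(\{v\})=\kappa$. The statement on singletons follows from (P1).

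We need a compactness property. Let $S_j$ be nonempty sets of bounded size, in graphs where the ball of radius $R_j\to\infty$ around each point of $S_j$ is isomorphic to that of $\G$. Along a subsequence, $|S_j|$ is constant and each mutual distance is constant or tends to infinity. So $S_j$ splits into clusters that move apart. Along a further subsequence, each cluster is a copy of a fixed set $B_i\subset G$. By (P1),
\begin{equation}\label{e:cluster}
e(S_j)\to\sum_ie(B_i),\qquad|S_j|=\sum_i|B_i|.
\end{equation}

We claim that $e(S)\ge\kappa$ for every nonempty finite $S\subset G$. Let $e_\delta(S)=e(S)+\delta|S|$ with $\delta>0$, and let $m>0$ be its infimum over nonempty finite sets. A minimizing sequence has bounded size, so \eqref{e:cluster} shows that the infimum is attained. Let $A$ be a minimizer of least cardinality. If an automorphism $g$ satisfies $gA\cap A\ne\emptyset$, then
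$$e_\delta(A\cap gA)\le2m-e_\delta(A\cup gA)\le m.$$
Thus $A\cap gA$ is a minimizer, and $gA=A$. By Assumption \ref{h:hom}, $A$ is a singleton, so $e(S)+\delta|S|\ge\kappa+\delta$. Letting $\delta\to0$ proves the claim.

Choose $R_n\to\infty$ such that all but $o(n)$ vertices of $\G_n$ are \emph{good}, meaning that their ball of radius $R_n$ is isomorphic to that of $\G$. Fix $\ell$. By \eqref{e:cluster} and the claim, $e(S)\ge\kappa-o(1)$ uniformly over the nonempty sets of at most $\ell$ good vertices. A partition has at most $n/\ell+o(n)$ blocks of any other kind, and these have $e(S)\ge0$. Let $n\to\infty$, then $\ell\to\infty$.
\end{proof}

\subsection{Proofs of the lemmas of Theorem \ref{t:var}}\label{ss:var}

We use de Bruijn's identity in the following form \cite{Bar,Ver}. Let $X$ be a square integrable random vector, $Z$ an independent standard Gaussian vector, and $Y_t=X+\sqrt tZ$. For a positive definite matrix $A$, the Kullback information of the law of $X$ with respect to $\mathcal N(0,A)$ equals
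\begin{equation}\label{e:bruijn}
\frac12\int_0^\infty\E\big|(A+t)^{-1}Y_t-t^{-1/2}\E[Z\mid Y_t]\big|^2dt.
\end{equation}
Here $-t^{-1/2}\E[Z\mid Y_t]$ is the gradient of the log-density of $Y_t$.

\begin{proof}[Proof of Lemma \ref{l:info}]
Fix $1\le k\le N$. Put $X=X_k$, $V=(U,X^{k-1})$ and
$$J_k=I(X;V\mid\Gamma),\qquad s_k=\E\|\hG_{V,X}-\hG_V\|^2.$$
The chain rule gives $\sum_kJ_k=J$. Martingale increments are orthogonal, so $\sum_ks_k\le b^2n$.

Let $\Delta$ be the mean Kullback information of the law of $X$ given $V$ with respect to $\mathcal N(0,\hG_V)$. Insert the densities of $\mathcal N(0,\Gamma)$ and $\mathcal N(0,\hG_V)$ in the definition of mutual information. Since $\E\Tr(\hG_V^{-1}\Gamma)=n$, we obtain
\begin{equation}\label{e:one}
I(\Gamma;X\mid V)=r(V)+J_k-\Delta-\tfrac12\E Q,\qquad Q=\Tr(\hG_V^{-1}\Gamma)-X^T\hG_V^{-1}X.
\end{equation}
If $J=0$, then $J_k=\E Q=0$, and summing over $k$ gives the upper bound of the lemma.

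Suppose for a moment that $X$ is independent of $V$ given $\Gamma$. Diagonalizing $Q$ and using $x-\frac12\log(1+2x)\le x^2$ gives $\log\E e^{\lambda Q}\le C\lambda^2n$ for $\lambda\ge0$. The actual joint law has Kullback information $J_k$ with respect to this one. By the Donsker--Varadhan inequality, $\lambda\E Q\le J_k+C\lambda^2n$ for all $\lambda\ge0$. Hence $\E Q\le C\sqrt{nJ_k}$.

It remains to bound $\Delta$. Let $Z$ be standard Gaussian and independent of everything else, let $Y_t=X+\sqrt tZ$, and set
\begin{align*}
\sigma_t&=(\Gamma+t)^{-1}Y_t-t^{-1/2}\E[Z\mid V,\Gamma,Y_t],\\
\zeta_t&=(\hG_V+t)^{-1}Y_t-t^{-1/2}\E[Z\mid V,Y_t].
\end{align*}
By \eqref{e:bruijn}, $2J_k=\int_0^\infty\E|\sigma_t|^2dt$ and $2\Delta=\int_0^\infty\E|\zeta_t|^2dt$. The tower property gives two identities:
\begin{align*}
\zeta_t&=\E\big[\sigma_t+\big((\hG_V+t)^{-1}-(\Gamma+t)^{-1}\big)Y_t\;\big|\;V,Y_t\big],\\
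(\hG_V+t)\zeta_t&=\E\big[(\Gamma+t)\sigma_t+t^{-1/2}(\Gamma-\hG_V)Z\;\big|\;V,Y_t\big].
\end{align*}
The first shows that $\E|\zeta_t|^2\le2\E|\sigma_t|^2+Cn$ for $t\le1$. In the second, conditioning first on $(V,X,Z)$ replaces $(\Gamma-\hG_V)Z$ by $(\hG_{V,X}-\hG_V)Z$. This vector has second moment $s_k$. Therefore
$$\E|\zeta_t|^2\le C\,\E|\sigma_t|^2+\frac{2s_k}{t(a+t)^2}.$$
We use the first bound for $t\le1/N$ and the second for $t>1/N$. This gives
$$\Delta\le C\big(J_k+n/N+s_k\log(eN)\big).$$
Now sum \eqref{e:one} over $k$, using $\sum_k\sqrt{nJ_k}\le\sqrt{nNJ}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:frag}]
Let $B=[\Gamma]_\tau$. This matrix has at most $b^2n/\tau^2$ nonzero entries, and each entry takes at most $q=2b/\tau+1$ values. Assumption \ref{h:sparse} gives $\E\|\Gamma-B\|^2\le n\omega(\tau)$. For a fragment $U$ with $|U|$ nonzero entries, define
$$\Psi(U)=\E|U|-\frac{H(U\mid X^N)}\lambda,\qquad\lambda=b^2\tau^{-7}\log q.$$
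The supremum of $\Psi$ lies between $\Psi(0)=0$ and $b^2n/\tau^2$. Choose $U$ within $\tau n$ of the supremum. Then $H(U\mid X^N)\le C_\tau n$. Given $\Gamma$, the fragment is determined by a subset of the support of $B$, so $H(U\mid\Gamma)\le C_\tau n$ as well.

Let $\widehat B=\E[B-U\mid U,X^N]$. Its entries are bounded by $b$, and $\|\widehat B\|^2\le b^2n$. So the set $L=\{(u,v):|\widehat B_{uv}|>\tau^3\}$, which is a function of $(U,X^N)$, has at most $b^2\tau^{-6}n$ elements. Let $U'$ be the fragment equal to $B$ on $L$ and to $U$ elsewhere. Then
$$H(U'\mid X^N)\le H(U\mid X^N)+b^2\tau^{-6}n\log q=H(U\mid X^N)+\lambda\tau n.$$
Since $\Psi(U')\le\Psi(U)+\tau n$, it follows that $\E(|U'|-|U|)\le2\tau n$. Now $|U'|-|U|$ is the number of nonzero entries of $B-U$ in $L$. Splitting the scalar product according to $L$ gives
$$\E\|\widehat B\|^2=\E\langle\widehat B,B-U\rangle\le2b^2\tau n+\tau^3\,b\,\frac{b^2n}{\tau^2}\le C\tau n.$$
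Finally, $\hG_{U,X^N}-U=\widehat B+\E[\Gamma-B\mid U,X^N]$. So $\E\|\hG_{U,X^N}-U\|^2\le C(\tau+\omega(\tau))n$, and Pythagoras' theorem completes the proof.
\end{proof}

\subsection{Proofs of the lemmas of Theorem \ref{t:reg}}\label{ss:reg}

Let $U$ be independent of the samples given $\Gamma$. Lemma \ref{l:info} bounds $I_{N+M}-I_N$ from below by $Mr_{N+M}-Cn\log(eM)$. The chain rule and the same lemma bound it from above by $I(\Gamma;U\mid X^N)+Mr(U,X^N)$. Hence
\begin{equation}\label{e:side}
r_{N+M}\le r(U,X^N)+\frac{I(\Gamma;U\mid X^N)+Cn\log(eM)}M.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:uniq}]
Put $Y=X^{N-M}$. By Lemma \ref{l:info} and the monotonicity of $r$,
\begin{align*}
I_N+I(\Gamma;U\mid X^N)&=I(\Gamma;U)+I(\Gamma;X^N\mid U)\\
&\le I(\Gamma;U)+N\,r(U)-M\big(r(U)-r(U,Y)\big).
\end{align*}
The hypothesis on $U$ therefore gives both
$$r(U)-r(U,Y)\le\eps n\qquad\text{and}\qquad I(\Gamma;U\mid X^N)\le\eps nM.$$
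By \eqref{e:side}, and since $r(U,X^N)\le r(U,Y)$,
$$r(Y)-r(U,Y)\le r_{N-M}-r_{N+M}+\eps n+Cn\frac{\log(eM)}M\le2\eps n+Cn\frac{\log(eM)}M.$$
By \eqref{e:quad} and \eqref{e:bayes}, both $\hG_U$ and $\hG_Y$ are within the stated mean square distance of $\hG_{U,Y}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:loc}]
Let $\chi$ be the induced coloring of the half-edges. Given $\chi$, the pairings $\sigma_1,\dots,\sigma_T$ of the color classes are independent and uniform. Let $\phi=\sum_{S\subset[T]}\phi_S$ be the orthogonal Efron--Stein decomposition \cite{ES} with respect to them, conditionally on $\chi$. By symmetry between the colors,
$$\sum_S|S|\,\E\|\phi_S\|^2=\frac T2\,\E\|\phi(\G)-\phi(\G')\|^2.$$
So the terms with $|S|>T/D$ contribute at most $\frac D2\E\|\phi(\G)-\phi(\G')\|^2$ to $\E\|\phi\|^2$.

There are at most $2^T$ other terms. Fix $S$ with $|S|\le T/D$. Let $\mathbf H$ be the partial graph formed by all the colored half-edges and by the edges whose color is in $S$. Set $g=\E[\phi\mid\mathbf H]$. Since $\E\|\phi_S\|^2\le\E\|g\|^2=\E\langle g,\phi\rangle$, it suffices to show that the last quantity is $o(n)$.

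The \emph{type} of a pair $(u,v)$ is the isomorphism class of the union of the components of $u$ and $v$ in $\mathbf H$, with the colors and with $u,v$ marked. Two pairs of the same type are related by an automorphism of $\mathbf H$. Such an automorphism preserves the conditional law of $\G$. By equivariance, given $\mathbf H$, the entry $g_{uv}$ depends only on the type of $(u,v)$. Also $|g_{uv}|\le2b$.

Fix $R$. Call a type \emph{small} if the component of each marked vertex lies within distance $R$ of it in $\mathbf H$. There are finitely many small types. Given $\G$, each edge belongs to $\mathbf H$ independently with probability at most $1/D$. By counting paths, the type of a given pair fails to be small with probability at most $2(1-1/D)^R$. Therefore
$$\E\langle g,\phi\rangle\le2b\sum_{t\text{ small}}\E|Z_t|+C_{k,D}\,n(1-1/D)^R,\qquad Z_t=\sum_{(u,v)\text{ of type }t}\phi_{uv}.$$

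Condition on $\G$. For a pair at distance $k$, the event that its type is $t$ depends only on the colors within distance $k+R+1$ of $u$. So $Z_t$ has conditional variance $O(n)$. If the ball of radius $k+R+2$ around $u$ is a tree, the probability of this event is a number $p_t$ that does not depend on the pair, because the regular tree is distance transitive. The entries of $\phi$ sum to zero. Hence the conditional mean of $Z_t$ is bounded by a constant times the number of vertices whose ball is not a tree. It follows that $\E|Z_t|=o(n)$. Let $n\to\infty$, then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:count}]
For large $n$, a connected pairing contains a simple path of length $2k$. We reveal such a path first, in at most $(nD)^{4k}$ ways. We then reveal the other edges one at a time, maintaining the following property: every visited vertex is the end of a non-backtracking walk of length $k-1$ made of revealed edges. The property holds for the initial path.

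As long as the pairing is incomplete, connectedness provides an unpaired half-edge at a visited vertex $v$. Take the first one in a fixed order. Take also the first revealed non-backtracking walk of length $k-1$ that ends at $v$, and let $u$ be its origin. Reveal the partner of the half-edge, which lies at some vertex $w$. The walk extends to a non-backtracking walk of length $k$ from $u$ to $w$, so the property is maintained.

If $(u,w)\in L$, there are at most $mD$ choices for the partner. Otherwise there are at most $nD$. Different steps use different walks, since their last edges differ, so the second case occurs at most $\theta n$ times. Recording which case occurs at each step, we find at most
$$(nD)^{4k}\,(2mD)^{nD}\,(nD)^{\theta n}$$
pairings.
\end{proof}

\subsection{Proofs of the lemmas of Theorem \ref{t:alg}}\label{ss:alg}

\begin{proof}[Proof of Lemma \ref{l:true}]
Let $\delta>0$. By hyperfiniteness and (P2), for $\ell$ large there is a partition $\cR$ into blocks of size at most $\ell$ with $\|\Gamma-f(W^{\cR})\|\le\delta\sqrt n$. Since $f(W^{\cR})$ is block diagonal, $\|\Gamma-\Gamma^{\cR}\|\le\delta\sqrt n$ too. Let $\cP$ minimize $n-|\cP|+c_1\cE(\cP)$ among the refinements of $\cR$.

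Let $\cP^*=\cP_{c-\eta}$. The common refinement of $\cP^*$ and $\cR$ has at least $|\cP^*|$ blocks. By \eqref{e:lip}, its cost is at most $\cE(\cP^*)+C\delta n$. The minimality of $\cP$ and of $\cP^*$ gives
\begin{align*}
c_1\cE(\cP)-|\cP|&\le c_1\cE(\cP^*)-|\cP^*|+Cc\delta n,\\
(c-\eta)\cE(\cP^*)-|\cP^*|&\le(c-\eta)\cE(\cP)-|\cP|.
\end{align*}
Adding these, $\cE(\cP)\le\cE(\cP^*)+2Cc\delta n/\eta$. This is the required bound when $\delta$ is small.

Splitting a block $S$ of $\cP$ along a partition $\cQ$ cannot decrease the criterion. So $c_1\K(\Gamma[S],\Gamma[S]^{\cQ})\ge|\cQ|-1$. We have $c_2>c_1$, and $\tG[S]-\Gamma[S]\to0$ in probability, uniformly over $|S|\le\ell$. Hence $S$ is accepted with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:false}]
Fix $R$. For a set $S$ with $|S|\le\ell$, let $\cQ$ be its partition into clusters, two points being linked when their distance is at most $R$. For each $m\le\ell$, there are $O(n^m)$ sets with $m$ clusters.

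Let $m\ge2$, and suppose that $\K(\tG[S],\Gamma[S])<(m-1)/c_3$. Then $\|\tG[S]\|$ is bounded by a constant that does not depend on $R$. By (P1), $\|\Gamma[S]-\Gamma[S]^{\cQ}\|$ is uniformly small for large $R$. So we can fix $R$ such that
$$\K(\tG[S],\Gamma[S]^{\cQ})<(m-1)/c_2.$$
By \eqref{e:block}, $S$ is then rejected.

The law of $\K(\tG[S],\Gamma[S])$ depends only on $|S|$ and $N$. By Cram\'er's theorem \cite{DZ}, the empirical covariance of standard Gaussian vectors of fixed dimension satisfies the large deviation principle with rate $\K(\cdot,\Id)$. So $S$ is accepted with probability at most
$$\exp\big(-N(m-1)/c_3+o(N)\big)=n^{-(m-1)c/c_3+o(1)}.$$
As $c>c_3$, the expected number of accepted sets with at least two clusters is $o(n)$. Each of them contributes at most $4b^2\ell^2$ to the sum in the lemma. All other pairs of $L$ are at distance at most $\ell R$. There are $O(n)$ pairs at such a distance, and each satisfies $\E(\check\Gamma_{uv}-\Gamma_{uv})^2\le2b^2/N$.
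\end{proof}

\end{document}
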